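\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\ve{\varepsilon}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\K{\overline{\mathbb{Q}}}
\newcommand\ba{\mathbf{a}}
\newcommand\bff{\mathbf{f}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\dv{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Sharp uniform bounds for generalized Fermat equations]
{Sharp uniform bounds for generalized Fermat equations and sums of three powerful numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

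\begin{document}

\begin{abstract}
We show that the equation
\[
a_1x^p+a_2y^q+a_3z^r=0
\]
has at most two solutions in nonzero coprime integers, up to sign, once $p,q,r$ exceed an absolute constant. This holds for all nonzero coefficients, and two is best possible. For solutions whose three terms are coprime it holds as soon as $p,q,r\geq19$, apart from finitely many coefficient triples. We prove analogous results with powerful numbers in place of perfect powers, together with an absolute bound covering every signature with $1/p+1/q+1/r<1$. The proofs rest on Vojta's truncated inequality, recently established in a preprint of OpenAI, which we apply to all subvarieties of a cubic threefold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a family of Diophantine equations is known to have finitely many solutions, one asks how large that finite number can be. We study this question for linear equations in three powerful numbers. A nonzero integer is \emph{$m$-full} if it is divisible by $\ell^m$ for each of its prime divisors $\ell$. Given $\ba=(a_1,a_2,a_3)\in\ZZ_{\neq0}^3$ and $p,q,r\geq2$, let $\cN(\ba;p,q,r)$ be the set of solutions $\pm(u_1,u_2,u_3)$ of
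\begin{equation}\label{eq:linear}
a_1u_1+a_2u_2+a_3u_3=0,\qquad \gcd(a_1u_1,a_2u_2,a_3u_3)=1,
\end{equation}
in which $u_1$ is $p$-full, $u_2$ is $q$-full and $u_3$ is $r$-full. For $\ba=(1,1,-1)$ these are the Campana points of $\PP^1$ with multiplicities $p,q,r$ at $0,1,\infty$. This orbifold is of general type when
\begin{equation}\label{eq:gen}
\frac1p+\frac1q+\frac1r<1.
\end{equation}
Restricting to perfect powers gives the generalized Fermat equation
\begin{equation}\label{eq:fermat}
a_1x^p+a_2y^q+a_3z^r=0,
\end{equation}
which has finitely many primitive solutions under~\eqref{eq:gen}, by Darmon and Granville~\cite{DG}.

Browning and Verzobio~\cite{BV} proved that \eqref{eq:fermat} has
\begin{equation}\label{eq:BV}
O_{\ve,p,q,r}\bigl(B^{1/\sqrt p+1/\sqrt q+1/\sqrt r+\ve}\bigr)
\end{equation}
primitive solutions of size at most $B$, uniformly in $\ba$. From a version of this for lopsided boxes they deduced power savings for the number of Campana points. Since then, Vojta's truncated conjecture~\cite{vojta} has been established in a preprint of OpenAI~\cite[Theorem~A]{openai}. It contains the $abc$ conjecture, so each set $\cN(\ba;p,q,r)$ is now known to be finite under~\eqref{eq:gen}. It has also led to an asymptotic formula for sums of three squarefull numbers, due to Bernert and Diao~\cite{BD} and to van Rijn~\cite{vR}.

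The $abc$ inequality only bounds a solution by a power of the coefficients, so it does not settle the question of uniformity. Our aim is to settle it, with the best possible constant when the exponents are large.

\begin{theorem}\label{t:campana}
There are absolute constants $C$ and $n_0$, and a finite set $\mathcal E\subset\ZZ^3$, such that the following hold for every $\ba\in\ZZ_{\neq0}^3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The union of the sets $\cN(\ba;p,q,r)$, over all $p,q,r$ satisfying~\eqref{eq:gen}, has at most $C$ elements.
\item If $p,q,r\geq51$ and $\ba\notin\mathcal E$, then $\#\cN(\ba;p,q,r)\leq2$.
\item If $p,q,r\geq n_0$, then $\#\cN(\ba;p,q,r)\leq2$.
\end{enumerate}
\end{theorem}

For perfect powers we can lower the threshold, or else weaken the coprimality condition. In the next statement we only count solutions with $xyz\neq0$, and we identify solutions that differ by changes of sign.

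\begin{theorem}\label{t:fermat}
There are an absolute constant $n_1$ and a finite set $\mathcal E'\subset\ZZ^3$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p,q,r\geq n_1$ and $\ba\in\ZZ_{\neq0}^3$, then \eqref{eq:fermat} has at most two solutions with $\gcd(x,y,z)=1$.
\item If $p,q,r\geq19$ and $\ba\in\ZZ_{\neq0}^3\setminus\mathcal E'$, then \eqref{eq:fermat} has at most two solutions with $\gcd(a_1x,a_2y,a_3z)=1$.
\item Up to isomorphism over $\QQ$, only finitely many smooth curves $a_1x^n+a_2y^n+a_3z^n=0$, of all degrees $n\geq19$ together, have more than two rational points.
\end{enumerate}
\end{theorem}

The number two cannot be reduced for any signature. Indeed, for each $k\geq2$ the equation $x^p+y^q=(k^{pq}+1)z^r$ has the solutions $(k^q,1,1)$ and $(1,k^p,1)$. A lower bound on the exponents is also needed, since the identity
\[
(9k^4)^3+(9k^3+1)^3=(9k^4+3k)^3+1
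\]
gives infinitely many equations of signature $(3,3,r)$ with four solutions. We do not claim that $19$ and $51$ are optimal, and we do not compute $C,n_0,n_1$ or the exceptional sets.

Throughout the range~\eqref{eq:gen}, the exponent in~\eqref{eq:BV} can be replaced by $\ve$.

\begin{corollary}\label{c:eps}
Assume~\eqref{eq:gen} and let $\ve>0$. Then \eqref{eq:fermat} has $O_{\ve,p,q,r}(B^\ve)$ solutions with $\gcd(x,y,z)=1$ and $|x|,|y|,|z|\leq B$, uniformly for $\ba\in\ZZ_{\neq0}^3$.
\end{corollary}

Behind the bound two is an inequality of $abc$ type from which the primes dividing the coefficients have disappeared.

\begin{theorem}\label{t:abc}
Let $\ve>0$ and $\ba\in\ZZ_{\neq0}^3$. Let $(u_{i1},u_{i2},u_{i3})\in\ZZ_{\neq0}^3$, for $1\leq i\leq3$, be pairwise non-proportional solutions of~\eqref{eq:linear}. Then
\[
\max_{i,j}|a_ju_{ij}|\ll_\ve\rad\Bigl(\prod_{i,j}u_{ij}\Bigr)^{10+\ve}.
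\]
\end{theorem}

The first example above, with $k$ a power of $2$, shows that no such inequality holds for two solutions.

There are several earlier results of a similar shape. Evertse, Gy\H{o}ry, Stewart and Tijdeman~\cite{EGST} showed that, for a fixed set $S$ of primes, all but finitely many classes of $S$-unit equations in two unknowns have at most two solutions. Theorem~\ref{t:campana}(ii) is an analogue with finite multiplicities, where the primes are unrestricted. Over function fields, Mueller~\cite{mueller} obtained the bound two for $ax^n+by^n=1$ when $n$ is large in terms of the genus; see also Bombieri and Mueller~\cite{BM}. For $p=q=r=n\geq 4$, the Bombieri--Lang conjecture yields an unspecified bound depending on $n$, by Caporaso, Harris and Mazur~\cite{CHM}.

Theorem~\ref{t:campana}(i) is a short application of an idea from~\cite{jus}, also used in~\cite{BD}: in Vojta's inequality on $(\PP^1)^k$, a prime shared by $k$ solutions is counted only once. The bound produced in this way is the degree of an unknown exceptional set. To reach the sharp constant we have to remove that set. As in~\cite{BM,mueller}, we eliminate the coefficients by taking the determinant of three solutions. Its six terms give a point on a cubic threefold. On each subvariety of this threefold we use Wronskians, in the manner of Brownawell--Masser~\cite{BrM} and Voloch~\cite{voloch}, to bound the log canonical divisor from below. Their constant for six terms is $10$, which would require exponents at least $31$ in Theorem~\ref{t:fermat}(ii). We reach $19$ by showing that the constant drops to $6$ on every relevant subvariety except the linearly non-degenerate curves, and that the missing saving on those curves is supplied by forced inflection.

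All of our results depend on Vojta's inequality, which we state as Theorem~\ref{t:vojta} and use without re-examining its proof. A reader who wishes to await verification of~\cite{openai} should read them as consequences of Vojta's conjecture over $\QQ$.

\section{Rational points on a cubic threefold}

Let $P$ be a rational point of projective space with coprime nonzero integer coordinates $u_0,\dots,u_n$. We put
\[
h(P)=\log\max_i|u_i|,\qquad \varrho(P)=\log\rad(u_0\cdots u_n).
\]
Let $V\subset\PP^5$ be the threefold
\begin{equation}\label{eq:V}
\xi_1+\xi_2+\xi_3=\eta_1+\eta_2+\eta_3,\qquad \xi_1\xi_2\xi_3=\eta_1\eta_2\eta_3,
\end{equation}
and let $V^\circ$ be the open subset on which no coordinate vanishes and $\xi_a\neq\eta_b$ for all $a,b$. For $P\in V^\circ(\QQ)$, written in coprime integer coordinates, define the \emph{weight} of a prime $\ell$ to be
\[
w_\ell(P)=v_\ell(\xi_1\xi_2\xi_3)=v_\ell(\eta_1\eta_2\eta_3).
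\]
The primes of positive weight are those counted by $\varrho(P)$, and
\begin{equation}\label{eq:weights}
\sum_\ell w_\ell(P)\log\ell\leq3h(P).
\end{equation}
At least one prime has positive weight. Otherwise all coordinates are $\pm1$, so that $\xi_a=-\eta_b$ for all $a,b$, contrary to~\eqref{eq:V}. We call $\ell$ \emph{simple} if it divides exactly one $\xi_a$ and exactly one $\eta_b$.

This section is devoted to the following result.

\begin{theorem}\label{t:V}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\ve>0$ and all $P\in V^\circ(\QQ)$, we have
\[
h(P)\leq(10+\ve)\varrho(P)+O_\ve(1).
\]
\item There are only finitely many $P\in V^\circ(\QQ)$ for which every simple prime has weight at least $19$, and every other prime has weight $0$ or at least $38$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary tools}

Let $X$ be a smooth projective geometrically irreducible variety over $\QQ$ with an effective divisor $D$, and fix an integral model. For $P\in X(\QQ)$ outside $D$, let $N^{(1)}(D,P)$ be the sum of $\log\ell$ over the primes $\ell$ at which $P$ meets $D$. Changing the model alters this by $O(1)$.

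The following is the case of rational points over $\QQ$ in Vojta's truncated conjecture~\cite[Conjecture~2.3]{vojta}. For its proof we refer to~\cite[Theorem~A]{openai}, following the attribution in~\cite[\S1]{BD}.

\begin{theorem}[Vojta's inequality]\label{t:vojta}
Suppose that $D$ is reduced with simple normal crossings. Let $A$ be a big divisor on $X$ and let $\ve>0$. Then
\[
h_{K_X+D}(P)\leq N^{(1)}(D,P)+\ve h_A(P)+O(1)
\]
for all $P\in X(\QQ)$ outside a proper Zariski closed subset. The subset and the implied constant may depend on $X,D,A$ and $\ve$.
\end{theorem}

We also need the classical Pl\"ucker formula, which counts the zeros of the Wronskian of a linear system~\cite[\S1]{EH}.

\begin{lemma}\label{l:plucker}
Let $X$ be a smooth projective curve of genus $g$ over $\K$. Consider an $n$-dimensional vector space of sections of a line bundle of degree $d$. For $E\in X$, let $\alpha_0(E)<\dots<\alpha_{n-1}(E)$ be the orders at $E$ of its nonzero elements. Then
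\[
\sum_{E\in X}\sum_{i=0}^{n-1}(\alpha_i(E)-i)=nd+\binom n2(2g-2).
\]
\end{lemma}

\subsection{Wronskians}

The next lemma is a form of the Brownawell--Masser inequality for rational points. It is important for us that the constant improves with the dimension.

\begin{lemma}\label{l:wronskian}
Let $Z\subset\PP^n$ be a geometrically irreducible variety over $\QQ$ of dimension $m\geq1$. Suppose that its linear span is a hyperplane $c_0u_0+\dots+c_nu_n=0$, with $c_0\cdots c_n\neq0$. Put $N=\binom{n-m+1}2$ and let $\ve>0$. Then
\[
h(P)\leq(N+\ve)\varrho(P)+O(1)
\]
for all rational points $P$ in a dense open subset of $Z$.
\end{lemma}

\begin{proof}
Choose a resolution $X\to Z$ over $\QQ$ on which the reduced preimage $D$ of the coordinate hyperplanes has simple normal crossings. Let $H$ be the pull-back of the hyperplane $u_0=0$. We claim that, over $\K$, the divisor $N(K_X+D)-H$ is linearly equivalent to an effective divisor. This suffices. Indeed, it gives $h(P)\leq Nh_{K_X+D}(P)+O(1)$ on a dense open set. Since $H$ is big and $N^{(1)}(D,P)\leq\varrho(P)+O(1)$, the lemma then follows from Theorem~\ref{t:vojta}.

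Put $F=\K(X)$ and $f_i=u_i/u_0$. Each $f_i$ is a unit on $X\setminus D$, and any $n$ of $f_0,\dots,f_n$ form a basis of the same $\K$-vector space. Choose a transcendence basis $z_1,\dots,z_m$ of $F$ among the $f_i$, and put $\partial_b=z_b\,\partial/\partial z_b$. The form
\[
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}
\]
is a nonzero global section of $\cO_X(K_X+D)$. Let $R\geq0$ be the zero divisor of this section.

Write $\bff=(f_1,\dots,f_n)$. Let $J_k\subset F^n$ be the $F$-span of the vectors $L\bff$, where $L$ runs over monomials of degree at most $k$ in the $\partial_b$. The operators $1,\partial_1,\dots,\partial_m$, applied to the functions $1,z_1,\dots,z_m$, give an invertible matrix. Hence $\dim J_1=m+1$.

Suppose that $J_{k+1}=J_k$, so that $J_k$ is stable under every $\partial_b$. The derivative of a vector in the reduced echelon basis of $J_k$ then lies in $J_k$ and has all its pivot entries zero, so it vanishes. Thus this basis has entries in $\K$. As $\bff\in J_k$ has $\K$-linearly independent entries, we get $J_k=F^n$. The dimensions of the $J_k$ therefore increase strictly until they reach $n$.

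Consequently we can choose monomials $L_1,\dots,L_n$, of degrees $k_1\leq\dots\leq k_n$, such that for each $k$ the vectors $L_j\bff$ with $k_j\leq k$ form a basis of $J_k$. We take $L_1=1$ and $L_{1+b}=\partial_b$ for $1\leq b\leq m$, and we have $k_j\leq j-m$ for $j\geq m+2$. Then
\[
W=\det(L_jf_i)_{1\leq j,i\leq n}\neq0,\qquad N':=1+\sum_{j=m+2}^nk_j\leq N.
\]

Let $E$ be a prime divisor of $X_{\K}$ with local ring $\cO_E$, and choose $i_0$ with $\ord_Ef_{i_0}$ minimal. At the cost of a nonzero constant factor, we may form $W$ from the functions $f_i$ with $i\neq i_0$. Call a derivation of $F$ \emph{logarithmic} if it lies in the stalk of $T_X(-\log D)$ at the generic point of $E$. Such a derivation $\delta$ preserves $\cO_E$ and satisfies $\delta f_i\in f_i\cO_E$. It therefore preserves each module $f_i\cO_E$.

Let $\delta_1,\dots,\delta_m$ be an $\cO_E$-basis of the logarithmic derivations. Then
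\[
\delta_a=\sum_{b=1}^m\frac{\delta_az_b}{z_b}\,\partial_b.
\]
The matrix of coefficients has entries in $\cO_E$, and its determinant $\gamma$ is a local equation for $R$. By Cramer's rule, each $\gamma\partial_b$ is logarithmic.

We now alter the rows of $W$. Replacing the operators $L_2,\dots,L_{m+1}$ by $\delta_1,\dots,\delta_m$ multiplies $W$ by $\gamma$. For $j\geq m+2$, replace each factor $\partial_b$ of $L_j$ by $\gamma\partial_b$. The new operator is $\gamma^{k_j}L_j$ plus an operator of lower order, and the latter contributes a combination of earlier rows. The altered determinant is therefore $\gamma^{N'}W$. Its column belonging to $f_i$ has all entries in $f_i\cO_E$. Since $\ord_E\gamma\geq0$, it follows that
\[
N\ord_E\gamma+\ord_EW\geq\sum_{i=0}^n\ord_Ef_i-\min_i\ord_Ef_i.
\]
The multiplicity of $E$ in $H$ is $-\min_i\ord_Ef_i$. Hence
\[
NR-H+\dv\bigl(W/(f_0\cdots f_n)\bigr)\geq0,
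\]
which proves the claim.
\end{proof}

\subsection{Subvarieties of $V$}

In this subsection $Z\subset V$ is a geometrically irreducible closed subvariety over $\QQ$, of positive dimension, which meets $V^\circ$. Linear dependence among the six coordinates always refers to their restrictions to $Z$. The \emph{rank} of a set of coordinates is the dimension of its span, and a \emph{circuit} is a minimal dependent set.

For a nonempty set $I$ of coordinates, let $h_I(P)$ be the height of the projection of $P$ to those coordinates. We say that $I$ has \emph{cost at most $c$} if, for every $\ve>0$,
\[
h_I(P)\leq(c+\ve)\varrho(P)+O(1)
\]
for all rational points in a dense open subset of $Z$. We shall use three rules.
\begin{enumerate}[label=(\alph*)]
\item A circuit of rank $n$ has cost at most $\binom n2$. For $n=1$ the projection is constant. For $n\geq2$ we apply Lemma~\ref{l:wronskian} to the closure of the projection of $Z$, noting that projection does not increase $\varrho$.
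\item If $I$ and $I'$ have the same span, then $h_I=h_{I'}+O(1)$.
\item If $I\cap I'\neq\emptyset$, then $h_{I\cup I'}\leq h_I+h_{I'}$. This is seen by scaling a common coordinate to $1$.
\end{enumerate}

\begin{lemma}\label{l:chain}
Let $I$ be a set of coordinates of rank $n\leq4$. Suppose that a signed sum of all the elements of $I$ vanishes on $Z$, and that no nonempty proper subsum does. Then $I$ has cost at most $\binom n2$.
\end{lemma}

\begin{proof}
Call a subset of $I$ closed if it contains every element of $I$ in its span. Let $I_0$ be a nonempty closed proper subset. The subsum over $I_0$ is nonzero, and it lies in the spans of both $I_0$ and $I\setminus I_0$. Choose a basis of each span from the corresponding set. The union of these bases is dependent, so it contains a circuit, and this circuit meets both $I_0$ and $I\setminus I_0$. Adjoining it to $I_0$ raises the rank.

Let $s$ be the largest rank of a circuit in $I$. Starting from such a circuit, we alternately take the closure and adjoin a circuit as above. We reach $I$ after using at most $n-s+1$ circuits in all. By rules (a)--(c), the cost of $I$ is at most $(n-s+1)\binom s2$. For $1\leq s\leq n\leq4$ this is at most $\binom n2$.
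\end{proof}

\begin{lemma}\label{l:cost}
The set of all six coordinates has cost at most $10$. It has cost at most $6$, unless $Z$ is a curve on which the coordinates have rank $5$.
\end{lemma}

\begin{proof}
If the rank is $5$, the span of $Z$ is the hyperplane in~\eqref{eq:V}. Lemma~\ref{l:wronskian}, with $n=5$, gives cost at most $10$ when $\dim Z=1$ and at most $6$ when $\dim Z\geq2$.

Assume from now on that the rank is at most $4$. By Lemma~\ref{l:chain} we may suppose that a nonempty proper subsum of $\xi_1+\xi_2+\xi_3-\eta_1-\eta_2-\eta_3$ vanishes on $Z$. Passing to its complement if necessary, we may take it to have two or three terms.

Suppose that it has two terms. Since $Z$ meets $V^\circ$, it is not of the form $\xi_a-\eta_b$. By symmetry we may assume that
\[
\xi_1+\xi_2=0,\qquad \xi_3-\eta_1-\eta_2-\eta_3=0.
\]
The second relation has no vanishing proper subsum, as this would force $\xi_3=\eta_b$ for some $b$. Thus $I=\{\xi_3,\eta_1,\eta_2,\eta_3\}$ has cost at most $3$, by Lemma~\ref{l:chain}. Scaling so that $\xi_3=1$, the cubic equation in~\eqref{eq:V} gives
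\[
|\xi_1|_v=|\xi_2|_v=|\eta_1\eta_2\eta_3|_v^{1/2}\leq\max\{1,|\eta_1|_v,|\eta_2|_v,|\eta_3|_v\}^{3/2}
\]
at every place $v$. Hence $h\leq\frac32h_I$, and the total cost is at most $9/2$.

Suppose finally that the coordinates split into two triples $I$ and $I'$ with vanishing sums. Each has cost at most $1$, by Lemma~\ref{l:chain}. By symmetry, either $I=\{\xi_1,\xi_2,\xi_3\}$ or $I=\{\xi_1,\xi_2,\eta_3\}$. In these two cases the cubic equation gives, respectively,
\[
\Bigl(\frac{\xi_1}{\eta_1}\Bigr)^3=\frac{\xi_1}{\xi_2}\cdot\frac{\xi_1}{\xi_3}\cdot\frac{\eta_2}{\eta_1}\cdot\frac{\eta_3}{\eta_1}
\qquad\text{and}\qquad
\frac{\xi_1}{\eta_1}=\frac{\eta_3}{\xi_2}\cdot\frac{\eta_2}{\xi_3}.
\]
Every factor on the right is a ratio within $I$ or within $I'$. So the pair $\{\xi_1,\eta_1\}$ has cost at most $2$. This pair meets both $I$ and $I'$, and rule (c) shows that the total cost is at most $4$.
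\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:V}}

Suppose that $\Sigma\subset V^\circ(\QQ)$ is infinite. Its Zariski closure then has an irreducible component $Z$ of positive dimension, in which $\Sigma\cap Z$ is dense. In particular $Z$ is geometrically irreducible, and Lemma~\ref{l:cost} applies to it.

For (i), take $\Sigma$ to be the set of points with $h(P)>(10+\ve)\varrho(P)$. On a dense open subset of $Z$ we have $h(P)\leq(10+\ve/2)\varrho(P)+O(1)$. The points of $\Sigma$ in this subset have bounded height, so they are finite in number, contrary to density. Thus $\Sigma$ is finite, which proves (i).

For (ii), suppose that the set $\Sigma$ described there is infinite. By~\eqref{eq:weights}, its points satisfy $\varrho(P)\leq\frac3{19}h(P)$. Since $6\cdot\frac3{19}<1$, the argument just given shows that the coordinates cannot have cost at most $6$ on $Z$. By Lemma~\ref{l:cost}, $Z$ is a curve on which they have rank $5$. In particular, any five of them are linearly independent.

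Let $d$ be the degree of $Z$, let $X$ be its normalization, and let $g$ be the genus of $X$. We regard the coordinates as sections, without common zero, of a line bundle of degree $d$ on $X$. Let $D\subset X(\K)$ be the set of points at which some coordinate vanishes. For $E\in D$ put $w_E=\ord_E(\xi_1\xi_2\xi_3)$, so that
\begin{equation}\label{eq:3d}
\sum_{E\in D}w_E=3d.
\end{equation}
Let $D_1\subset D$ consist of the points at which exactly one $\xi_a$ and exactly one $\eta_b$ vanish. We shall bound $2g-2+\#D$ from below by geometry and from above by arithmetic.

Apply Lemma~\ref{l:plucker} to the span of the coordinates. At $E\in D$, omit a coordinate that does not vanish there. The other five form a basis whose orders add up to $2w_E$. Hence
\[
\sum_{i=0}^4(\alpha_i(E)-i)\geq2w_E-10.
\]
If $E\in D_1$, two independent sections vanish to order $w_E$ at $E$. Thus $\alpha_3(E)\geq w_E$ and $\alpha_4(E)\geq w_E+1$, and the lower bound improves to $2w_E-6$. Summing over $D$ and using~\eqref{eq:3d}, we get $6d-10\#D+4\#D_1\leq5d+10(2g-2)$. Equivalently,
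\begin{equation}\label{eq:geom}
d\leq10(2g-2+\#D)-4\#D_1.
\end{equation}

For the upper bound, define
\[
\mu_E=\begin{cases}\min\{1,w_E/19\}&\text{if }E\in D_1,\\ w_E/38&\text{if }E\in D\setminus D_1.\end{cases}
\]
This is constant on Galois orbits. After inverting finitely many primes, $X$ has a smooth projective model with the following properties: the map to $\PP^5$ extends to it, the divisors of the coordinates have no vertical components, and the closures of distinct Galois orbits in $D$ are disjoint.

Let $P\in X(\QQ)$ lie above a point of $\Sigma$. Suppose that, at a prime $\ell$ which has not been inverted, $P$ meets the orbit $[E]$ of $E\in D$ with multiplicity $e\geq1$. The $\ell$-adic valuations of the coprime coordinates of $P$ are then $e$ times the orders of the coordinates at $E$. Hence $w_\ell(P)=ew_E$, and $\ell$ is simple precisely when $E\in D_1$. The definition of $\Sigma$ now gives $1\leq\mu_Ee$. Summing over $\ell$, we find that
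\[
N^{(1)}(D,P)\leq\sum_{[E]}\mu_Eh_{[E]}(P)+O(1).
\]
For any divisor $G$ on the curve $X$ we have $h_G(P)=(d^{-1}\deg G+o(1))h(P)$ as $h(P)\to\infty$. Since there are infinitely many points $P$ available, Theorem~\ref{t:vojta} implies that
\[
2g-2+\#D\leq\sum_{E\in D}\mu_E.
\]

We insert this into~\eqref{eq:geom}. For $E\in D_1$ we have $\mu_E\leq1$, and so $10\mu_E-4\leq6\mu_E$. Therefore
\[
d\leq\sum_{E\in D_1}6\mu_E+\sum_{E\in D\setminus D_1}10\mu_E\leq\frac6{19}\sum_{E\in D}w_E=\frac{18}{19}\,d.
\]
This contradiction completes the proof of Theorem~\ref{t:V}.

\section{Solutions of the generalized Fermat equation}

We first attach a point of $V^\circ$ to any three solutions. Let $\ba\in\ZZ_{\neq0}^3$, and let $U=(u_{ij})$ be a $3\times3$ matrix of nonzero integers whose rows are pairwise non-proportional and orthogonal to $\ba$. Define $P(U)\in\PP^5(\QQ)$ by
\begin{equation}\label{eq:PU}
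\begin{aligned}
\xi_1&=u_{11}u_{22}u_{33},&\xi_2&=u_{12}u_{23}u_{31},&\xi_3&=u_{13}u_{21}u_{32},\\
\eta_1&=u_{11}u_{23}u_{32},&\eta_2&=u_{12}u_{21}u_{33},&\eta_3&=u_{13}u_{22}u_{31}.
\end{aligned}
\end{equation}
This point is unchanged when a row or column of $U$ is rescaled, and it lies on $V$ because $\det U=0$.

Let $C_{ij}$ be the cofactors of $U$. Each vector $(C_{i1},C_{i2},C_{i3})$ is the cross product of two rows, and so is a nonzero multiple of $\ba$. The nine differences $\xi_a-\eta_b$ are the nine products $u_{ij}C_{ij}$. Hence $P(U)\in V^\circ(\QQ)$, and
\begin{equation}\label{eq:recover}
(a_1u_{11}:a_2u_{12}:a_3u_{13})=(\xi_1-\eta_1:\xi_2-\eta_2:\xi_3-\eta_3).
\end{equation}

\begin{lemma}\label{l:matrix}
Suppose in addition that each row of $U$ satisfies~\eqref{eq:linear}. Let $g_j$ be the greatest common divisor of the $j$th column, and put $u'_{ij}=u_{ij}/g_j$. Write $P=P(U)$ and $T=e^{h(P)}$. Then the following hold.
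\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $w_\ell(P)=\sum_{i,j}v_\ell(u'_{ij})$, and $\ell$ is simple if it divides exactly one $u'_{ij}$.
\item We have $|a_ju_{ij}|\leq2T$ for all $i,j$.
\item We have $g_1g_2g_3\leq8T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three terms in~\eqref{eq:linear} are pairwise coprime. So a prime $\ell$ divides at most one entry in each row of $U'=(u'_{ij})$, and it does not divide a whole column. By Hall's marriage theorem there is a permutation $\sigma$ with $\ell\nmid\prod_iu'_{i\sigma(i)}$. The six products~\eqref{eq:PU} formed from $U'$ are therefore coprime, and they are the coordinates of $P$ used to define its height and weights. This gives (i).

The vector $(a_1g_1,a_2g_2,a_3g_3)$ is primitive, by~\eqref{eq:linear}, and is orthogonal to the rows of $U'$. Thus $a_jg_j$ divides the nonzero cofactor $C'_{ij}$ of $U'$. It follows that $|a_ju_{ij}|\leq|u'_{ij}C'_{ij}|\leq2T$, which is (ii).

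Finally, choose $\sigma$ with $\prod_i|u'_{i\sigma(i)}|=T$. Then (ii) gives $g_1g_2g_3T=\prod_i|u_{i\sigma(i)}|\leq8T^3$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abc}]
By Lemma~\ref{l:matrix}(i) we have $\varrho(P(U))\leq\log\rad(\prod_{i,j}u_{ij})$. Now combine Theorem~\ref{t:V}(i) with Lemma~\ref{l:matrix}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fermat}]
Suppose that there are three solutions $(x_i,y_i,z_i)$ in nonzero coprime integers, no two of which differ only in signs. Let $U$ have rows $(x_i^p,y_i^q,z_i^r)$. These are primitive vectors, so they are pairwise non-proportional. Put $P=P(U)$ and $n=\min\{p,q,r\}$.

For (i), we claim that every prime $\ell$ of positive weight has $w_\ell(P)\geq n$. The six products~\eqref{eq:PU} do not all have the same valuation at such a prime. Hence there are rows $i,i'$ for which the three integers
\[
d_j=v_\ell(u_{ij})-v_\ell(u_{i'j})
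\]
are not all equal. Both rows are primitive, so $\min_jd_j\leq0\leq\max_jd_j$. A nonzero $d_j$ is a multiple of $p$, $q$ or $r$. Thus $d_j-d_{j'}\geq n$ for some $j,j'$. This difference is the valuation of a ratio of two of the products~\eqref{eq:PU}, and the claim follows.

By~\eqref{eq:weights} we now have $\log2\leq\varrho(P)\leq3h(P)/n$. Theorem~\ref{t:V}(i) gives $h(P)\leq11\varrho(P)+c$, with $c$ absolute. If $n\geq66$ then $h(P)\leq2c$, and so $n\leq6c/\log2$. This proves (i).

For (ii), the rows satisfy~\eqref{eq:linear}, and each $u'_{ij}$ in Lemma~\ref{l:matrix} is a perfect power with exponent at least $19$. A prime dividing exactly one $u'_{ij}$ is simple and has weight at least $19$. A prime dividing more than one has weight at least $38$. Hence $P$ lies in the finite set of Theorem~\ref{t:V}(ii), and Lemma~\ref{l:matrix}(ii) bounds $\ba$ by an absolute constant.

For (iii), the products~\eqref{eq:PU} are $n$th powers, so the valuations of the coprime coordinates of $P$ are multiples of $n$. A prime of weight exactly $n$ is therefore simple, and every other positive weight is at least $2n$. Again $P$ lies in the finite set of Theorem~\ref{t:V}(ii). Since $n$ divides a positive weight of $P$, it is bounded. Finally, by~\eqref{eq:recover}, rescaling the variables transforms the curve into
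\[
(\xi_1-\eta_1)x^n+(\xi_2-\eta_2)y^n+(\xi_3-\eta_3)z^n=0,
\]
which depends only on $P$ and $n$.
\end{proof}

\section{Sums of three powerful numbers}

For powerful numbers, dividing a column of $U$ by its greatest common divisor can leave primes of small weight. We control these primes through Lemma~\ref{l:matrix}(iii), and this accounts for the larger threshold in Theorem~\ref{t:campana}(ii).

\begin{proof}[Proof of Theorem~\ref{t:campana}]
We begin with (ii) and (iii). Let $n=\min\{p,q,r\}\geq51$, and suppose that the rows of $U$ represent three distinct elements of $\cN(\ba;p,q,r)$. We use the notation of Lemma~\ref{l:matrix}. A prime $\ell$ of positive weight divides some $u'_{ij}$, and then $\ell^n$ divides $u_{ij}=g_ju'_{ij}$. Hence
\[
e^{n\varrho(P)}\leq g_1g_2g_3\prod_{i,j}|u'_{ij}|\leq8T^5.
\]
Taking $\ve=1/10$ in Theorem~\ref{t:V}(i), we obtain
\[
h(P)\leq\frac{101}{10}\cdot\frac5{51}\,h(P)+O(1)=\frac{101}{102}\,h(P)+O(1).
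\]
Thus $T$ is bounded by an absolute constant. So is $\ba$, by Lemma~\ref{l:matrix}(ii), which proves (ii). Moreover $2^n\leq e^{n\varrho(P)}\leq8T^5$, so $n$ is bounded as well. This proves (iii).

For (i) we follow the method of~\cite{jus} and~\cite[\S2]{BD}. To a solution in the union we attach
\[
t=-\frac{a_1u_1}{a_3u_3},\qquad M=\max_j|a_ju_j|.
\]
Then $t$ determines the solution, and $h(t)=\log M+O(1)$. Let $\mathcal T$ be the set of all these $t$. Condition~\eqref{eq:gen} implies that $1/p+1/q+1/r\leq41/42$. Hence
\[
\rad(u_1u_2u_3)\leq M^{41/42},\qquad |a_1a_2a_3|\leq M^3.
\]

Put $k=127$ and $X=(\PP^1)^k$. Let $D$ be the divisor on which some coordinate is $0$, $1$ or $\infty$, so that $K_X+D$ has degree $1$ on each factor. For $Q=(t_1,\dots,t_k)\in\mathcal T^k$, with corresponding values $M_1,\dots,M_k$, we have
\[
N^{(1)}(D,Q)\leq\log|a_1a_2a_3|+\frac{41}{42}\sum_{i=1}^k\log M_i\leq\Bigl(\frac3{127}+\frac{41}{42}\Bigr)h_{K_X+D}(Q)+O(1),
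\]
with an absolute implied constant. The factor in brackets is less than $1$. By Theorem~\ref{t:vojta}, $Q$ either lies in a fixed proper closed subset of $X$ or has absolutely bounded height. So there is a nonzero polynomial $G$ in $k$ variables, independent of $\ba$, that vanishes on $\mathcal T^k$. This forces $\#\mathcal T\leq\deg G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eps}]
Write $(x_1,x_2,x_3)=(x,y,z)$ and $(m_1,m_2,m_3)=(p,q,r)$. We may assume that $\ba$ is primitive. There are $O(1)$ primitive solutions with $x_1x_2x_3=0$, and we discard them. If the vectors $(x_1^{m_1},x_2^{m_2},x_3^{m_3})$ of the remaining solutions are all proportional, there are $O(1)$ of them. Otherwise the cross product of two such vectors is a nonzero integer multiple of $\ba$, and so $|a_1a_2a_3|\leq(2B)^{O_{p,q,r}(1)}$.

For a given solution, let $g$ be the greatest common divisor of the three terms $a_jx_j^{m_j}$. Each prime is coprime to some $x_j$, so $g$ divides $a_1a_2a_3$. By the divisor bound there are $O_{\ve,p,q,r}(B^\ve)$ choices for $g$. Fix one, and let $d_j$ be the least positive integer with $g\mid a_jd_j^{m_j}$. Then $d_j\mid x_j$, and the numbers $(x_j/d_j)^{m_j}$ form an element of $\cN(\ba';p,q,r)$, where $a_j'=a_jd_j^{m_j}/g$. By Theorem~\ref{t:campana}(i), each $g$ contributes $O(1)$ solutions.
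\end{proof}

\end{document}
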